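\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{lclaim}{Claim}[lemma]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\DP}{\mathsf{dp}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tu}[1]{\mathbf{#1}}

\title{Graph Modification to Disjoint-Paths Logic Properties\\ via Treewidth Reduction for Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the problem of modifying an arbitrary graph, by at most $k$ vertex or edge operations, so that it satisfies a sentence of first-order logic with disjoint-paths predicates. For plain first-order logic, Fomin, Golovach, and Thilikos determined the levels of quantifier alternation at which this is fixed-parameter tractable. We prove that the same dichotomies hold for disjoint-paths logic, once a disjoint-paths predicate is counted as an existential quantifier. Neither the input graph nor the target property has to be sparse.

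The algorithms rest on a new structural theorem. In any instance of \textsc{Disjoint Paths}, all minimal sets of at most $k$ vertices that destroy every solution lie in one efficiently computable set whose torso has bounded treewidth. This is a common extension of the treewidth reduction theorem of Marx, O'Sullivan, and Razgon and the irrelevant vertex theorem of Robertson and Seymour.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{graph modification problem} one asks whether a few local changes can give a graph some prescribed property. By the theorem of Lewis and Yannakakis~\cite{LY}, vertex removal is {\sf NP}-hard for every nontrivial hereditary property. It is therefore natural to ask which properties lead to problems that are fixed-parameter tractable ({\sf FPT}) in the number $k$ of changes. Two lines of work give general answers.

The first allows dense target graphs, but only local conditions. Cai~\cite{Cai} treated finitely many forbidden induced subgraphs. Fomin, Golovach, and Thilikos~\cite{FGT} treated first-order logic (FOL). They proved that vertex removal is {\sf FPT} for sentences with prefix $\exists^*\forall^*\exists^*$, that edge modification is {\sf FPT} for the prefix $\exists^*\forall^*$, and that the next levels of alternation contain ${\sf W}[2]$-hard problems. This was later extended to elimination distance~\cite{FGTelim} and refined to individual quantifier patterns~\cite{BCT}. First-order logic cannot express connectivity, and for this reason~\cite{FGT} asks for similar dichotomies in monadic second-order logic (MSOL).

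The second line allows global conditions, but only sparse target graphs. It starts with the results of Robertson and Seymour on excluded minors~\cite{GM13} and includes the theorem of Fomin, Lokshtanov, Panolan, Saurabh, and Zehavi on excluded topological minors~\cite{FLPSZ}. Its natural language is the \emph{disjoint-paths logic} of Schirrmacher, Siebertz, and Vigny~\cite{SSV}, a fragment of MSOL that adds to FOL predicates for the existence of disjoint paths. Model checking for this logic is {\sf FPT} on classes that exclude a minor~\cite{GST} or a topological minor~\cite{SSSTV}. Among subgraph-closed classes this is essentially the limit~\cite{SSSTV}. The meta-theorems for the related logics of~\cite{Compound,Mono} also rely on an excluded minor or topological minor.

We show that for modification problems one can have dense graphs and global conditions together, with no loss in quantifier alternation.

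\medskip\noindent\textbf{Our results.}
For a graph $H$ with vertex set $\{1,\ldots,r\}$, the atom $\DP_H(x_1,\ldots,x_r)$ says that the graph contains a subdivision of $H$ in which the vertex $i$ is placed at $x_i$. A \emph{dp-formula} is a first-order formula that may use these atoms, together with equality, adjacency, and vertex colors. For a dp-sentence $\phi$, we consider the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Vertex-Removal to $\phi$}\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A (possibly vertex-colored) graph $G$ and an integer $k$.\\
\textbf{Question:} Can a model of $\phi$ be obtained from $G$ by deleting at most $k$ vertices?
\end{minipage}}
\medskip

\noindent In \textsc{Edge-Removal}, \textsc{Edge-Completion}, and \textsc{Edge-Editing to $\phi$}, the $k$ operations are instead edge deletions, edge additions, and both, respectively.

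We write quantifier-free formulas with $\wedge$, $\vee$, and negations of atoms only. An atom $\DP_H$ asserts that some paths exist, so its negation hides a universal quantifier. Accordingly, let $\Sigma_3^{\DP}$ consist of the sentences
\begin{equation}\label{eq:phi}
\phi=\exists\tu x\,\forall\tu y\,\exists\tu z\;\chi ,
\end{equation}
where $\tu x,\tu y,\tu z$ are possibly empty tuples of variables, $\chi$ is quantifier-free, and \emph{no negated dp-atom contains a variable of $\tu z$}. Let $\Pi_2^{\DP}$ be the subclass in which $\tu x$ is empty. Without dp-atoms, these are the classes $\Sigma_3$ and $\Pi_2$ of~\cite{FGT}. Each of the following properties is in $\Pi_2^{\DP}$, and so is any conjunction of them.
\begin{itemize}
\item The graph excludes finitely many given induced subgraphs, minors, and topological minors.
\item No cycle contains a red vertex, as in \textsc{Subset Feedback Vertex Set}. More generally, no subdivision of $H$ has branch vertices with prescribed colors and adjacencies.
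\item Any two vertices joined by $r$ internally disjoint paths are adjacent. For $r=1$ and $r=2$ this defines cluster graphs and block graphs.
\item Every block has diameter at most two; every component is $r$-linked.
\end{itemize}
The properties in the last two items hold in all large complete graphs, and those in the last item are not hereditary.

\begin{theorem}\label{thm:vertex}~
\begin{itemize}
\item[(i)] For every $\phi\in\Sigma_3^{\DP}$, \textsc{Vertex-Removal to $\phi$} is {\sf FPT}.
\item[(ii)] There is a dp-sentence $\phi$ on colored graphs, with prefix $\forall\exists\exists\exists$ and a single, negated, dp-atom, such that \textsc{Vertex-Removal to $\phi$} is ${\sf W}[2]$-hard.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:edge}~
\begin{itemize}
\item[(i)] For every dp-sentence $\phi$ with prefix $\exists^*\forall^*$, \textsc{Edge-Removal to $\phi$} is {\sf FPT}. If all dp-atoms of $\phi$ are negated, then \textsc{Edge-Completion to $\phi$} and \textsc{Edge-Editing to $\phi$} are {\sf FPT} as well.
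\item[(ii)] There is a dp-sentence $\phi$ on colored graphs, with prefix $\forall^*$ and a single, unnegated, dp-atom, such that \textsc{Edge-Completion to $\phi$} and \textsc{Edge-Editing to $\phi$} are ${\sf W}[1]$-hard.
\end{itemize}
\end{theorem}

The algorithms are uniform and run in time $f(k,\phi)\cdot n^{\Oh(|\phi|)}$ for a computable $f$. Parts (ii) show that the conditions on negation cannot be dropped. The prefixes cannot be relaxed either: by~\cite{FGT}, already for FOL, vertex removal is ${\sf W}[2]$-hard for some $\forall^*\exists^*\forall^*$ sentence, and each edge problem is ${\sf W}[2]$-hard for some $\forall^*\exists^*$ sentence.

The algorithms of~\cite{FGT} find a tuple that violates the formula and branch on its vertices. This fails for dp-formulas, because a violation may be repaired by cutting long paths far from the tuple, in unboundedly many ways. Our main structural result says that these places are arranged in a tree-like manner.

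A \emph{pattern} on a set $T\subseteq V(G)$ of \emph{terminals} is a simple graph $H$ with $V(H)=T$. An \emph{$H$-linkage} in $G$ has, for each edge of $H$, a path joining its ends, where no inner vertex of a path belongs to $T$ or to another path. We denote by $\Lambda(G,T)$ the set of patterns on $T$ that have a linkage in $G$. The \emph{torso} of $W\subseteq V(G)$ is obtained from $G[W]$ by making $N(C)$ a clique for each component $C$ of $G-W$. We call $W$ \emph{$w$-thin} if its torso has treewidth at most $w$. For a set $D$ of vertices and pairs of vertices, $D[W]$ denotes the set of elements of $D$ that have all their vertices in $W$.

\begin{theorem}[Treewidth reduction for linkages]\label{thm:linkage}
There are a computable function $f$ and an algorithm that, given a graph $G$, a set $T\subseteq V(G)$, and an integer $k$, finds in time $f(|T|,k)\cdot n^{\Oh(1)}$ an $f(|T|,k)$-thin set $W\supseteq T$ such that
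\[
\Lambda(G-D,T)=\Lambda(G-D[W],T)
\]
for every $D\subseteq (V(G)\setminus T)\cup E(G)$ with $|D|\le k$.
\end{theorem}

For $|T|=2$, the theorem puts all small minimal separators between two vertices in a thin set. This is the treewidth reduction theorem of Marx, O'Sullivan, and Razgon~\cite{MOR}, who obtain better bounds and linear time; a version for cuts in Eulerian digraphs appears in~\cite{GSS}. For $k=1$, the theorem says that the vertices used by \emph{every} solution of a \textsc{Disjoint Paths} instance lie in a thin set. The irrelevant vertex theorem of Robertson and Seymour~\cite{GM22}, which our proof uses, is the case where all vertices are of this kind.

The same structure is inherited by the modification problems, although these have no terminals.

\begin{theorem}\label{thm:minimal}
There is a computable function $f$ such that, for $\phi\in\Pi_2^{\DP}$, all inclusion-minimal solutions of an instance $(G,k)$ of \textsc{Vertex-Removal to $\phi$} lie in a common $f(k,\phi)$-thin set. This set can be found, and these solutions can be counted, in {\sf FPT} time. For $\phi\in\Sigma_3^{\DP}$ and nonnegative vertex weights, a solution of minimum weight among those of size at most $k$ can be found in {\sf FPT} time.
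\end{theorem}

For example, the minimal sets of at most $k$ vertices whose removal makes a graph planar, or free of subdivisions of a fixed graph, all lie in one torso of bounded treewidth.

Section~\ref{sec:prelim} fixes the notation and states the results that we use. Section~\ref{sec:upper} proves Theorems~\ref{thm:linkage} and~\ref{thm:minimal} and parts (i) of Theorems~\ref{thm:vertex} and~\ref{thm:edge}. Parts (ii) are proved in Section~\ref{sec:lower}, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite, simple, and undirected, $n=|V(G)|$, and $[g]=\{1,\ldots,g\}$. We write $N(C)$ and $N[C]$ for the open and closed neighborhoods of a vertex set $C$, and we identify a component with its vertex set. A \emph{minor model} of a graph assigns disjoint connected \emph{branch sets} to its vertices, so that the sets of adjacent vertices are joined by an edge. For $w\geq 2$, the $w\times w$ grid has treewidth $w$.

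If $C$ is a component of $G-W$, then $G_C$ denotes $G[N[C]]$ without the edges inside $N(C)$. If $W$ is $w$-thin, then $N(C)$ lies in a bag of any tree decomposition of the torso, and so $|N(C)|\le w+1$.

\begin{observation}\label{obs:thin}
Let $W$ be $w$-thin in $G$. For each component $C$ of $G-W$, let $W_C\supseteq N(C)$ be $w'$-thin in $G_C$. Then $W\cup\bigcup_C W_C$ is $(w+w'+1)$-thin in $G$.
\end{observation}

Indeed, add $N(C)$ to all bags of the decomposition for $W_C$, and attach the result to a bag of the decomposition for $W$ that contains $N(C)$.

\paragraph{Linkages.}
Cutting the paths of a linkage at the vertices of a set $Q$ gives the following.

\begin{observation}\label{obs:glue}
Let $T\subseteq Q\subseteq V(G)$.
\begin{itemize}
\item[(a)] $H\in\Lambda(G,T)$ if and only if $H\in\Lambda(H',T)$ for some $H'\in\Lambda(G,Q)$.
\item[(b)] Let $G$ be the union of subgraphs $G_i$, any two of which share only vertices of $Q$. Then a pattern on $Q$ is in $\Lambda(G,Q)$ if and only if its edge set is $\bigcup_iE(H_i)$ for some $H_i\in\Lambda(G_i,Q\cap V(G_i))$.
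\item[(c)] For $S\subseteq Q$, the set $\Lambda(G-S,Q\setminus S)$ consists of the patterns $H'-S$ with $H'\in\Lambda(G,Q)$.
\end{itemize}
\end{observation}

To \emph{split the terminals} of a pattern $H$ is to replace each terminal by copies with the same neighbors, one copy for each incident edge of $H$. This turns $H$-linkages into systems of vertex-disjoint paths with at most $|T|^2$ prescribed ends. It changes neither $G-T$ nor the sets of nonterminals that a linkage can avoid. In particular, $\Lambda(G,T)$ can be computed in time $f(|T|)\cdot n^3$~\cite{GM13}. Splitting also yields the following form of the irrelevant vertex theorem; see also~\cite[Theorem~5.11]{GKMW}, and~\cite{KW,CGKTW} for explicit bounds.

\begin{proposition}[\cite{GM22}]\label{prop:irr}
For every $p$ there is $w\ge2$ with the following property. If $|T|\le p$, $H\in\Lambda(G,T)$, and $G-T$ has treewidth at least $w$, then some $H$-linkage misses a vertex of $G-T$.
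\end{proposition}

\paragraph{Separations and tangles.}
A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. The \emph{join} of $(A,B)$ and $(A',B')$ is $(A\cup A',B\cap B')$, and their \emph{meet} is $(A\cap A',B\cup B')$. The orders of the join and the meet add up to the sum of the two original orders.

A \emph{tangle of order $\theta$} is a set $\T$ of separations of order less than $\theta$. It must contain $(A,B)$ or $(B,A)$ for each such separation, and $G[A_1]\cup G[A_2]\cup G[A_3]\neq G$ must hold for any three members $(A_i,B_i)$, not necessarily distinct. It follows that $\T$ contains the join and the meet of two members whenever their order is less than $\theta$. For $|Y|<\theta$ we have $(Y,V(G))\in\T$, so we may define the \emph{rank}
\[
r(Y)=\min\{|A\cap B| : (A,B)\in\T,\ Y\subseteq A\}\le |Y|.
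\]
The rank is monotone. Taking joins and meets shows that it is submodular on sets of size less than $\theta/2$.

\begin{proposition}[{Marx, Seymour, and Wollan~\cite[1.2]{MSW}}]\label{prop:grid}
For every $g$ there is $\theta$ with the following property. If $|X|=r(X)=g$ in a tangle of $G$ of order at least $\theta$, then $G$ has a minor model of the $g\times g$ grid in which each branch set of the first row contains a vertex of $X$.
\end{proposition}

\begin{proposition}[{\cite[(5.4)]{GM13}}]\label{prop:clique}
Let $S\subseteq V(G)$, and let $G$ have a minor model of $K_t$ with $t\ge 3|S|/2$. Suppose that no separation $(A,B)$ of order less than $|S|$ has $S\subseteq A$ and a branch set disjoint from $A$. Then for every partition of $S$ into nonempty sets $S_i$, there are disjoint connected subgraphs $F_i$ of $G$ with $V(F_i)\cap S=S_i$.
\end{proposition}

\paragraph{Formulas.}
The atom $\DP_H(v_1,\ldots,v_r)$ holds if the $v_i$ are distinct and the copy of $H$ on them has a linkage. The usual predicate for vertex-disjoint paths~\cite{SSSTV} is a positive Boolean combination of these atoms, equalities, and inequalities, so our theorems apply to it unchanged. Conversely, $\DP_H$ can be defined from the usual predicate by quantifying over the neighbors of the terminals on the paths.

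\begin{proposition}[\cite{GST,SSSTV}]\label{prop:mc}
Whether a colored graph with no $K_t$ minor satisfies a dp-sentence $\phi$ can be decided in time $f(t,\phi)\cdot n^3$ for a computable $f$.
\end{proposition}

\paragraph{Parameterized complexity.}
For the basic notions, see~\cite{Book}. We use Courcelle's theorem~\cite{Courcelle} with its extension by Arnborg, Lagergren, and Seese~\cite{ALS}. For an MSOL formula $\sigma(Z)$ and a structure of treewidth $w$, these results decide whether some set $Z$ satisfies $\sigma$, count such sets, and find one of minimum weight, all in time $f(\sigma,w)\cdot n^{\Oh(1)}$. We also use the standard bound on important separators, in the following form.

\begin{proposition}[{see~\cite[Chapter~8]{Book}}]\label{prop:imp}
For vertices $a,b$ and an integer $s$, consider the connected sets $C$ with $a\in C$, $b\notin N[C]$, and $|N(C)|\le s$. In time $4^sn^{\Oh(1)}$ one can list at most $4^s$ such sets so that every such set is contained in a listed one.
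\end{proposition}

The bounds in all these results are computable, and hence so are all bounds derived from them below.

\section{Upper bounds}\label{sec:upper}

Subsections~\ref{sub:few} and~\ref{sub:compute} prove Theorem~\ref{thm:linkage}. Subsection~\ref{sub:logic} applies it to formulas.

\subsection{Small sets that destroy a linkage}\label{sub:few}

We first show that a linkage never needs many of the roots of a grid minor. The idea is that unavoidable roots would force, after suitable contractions, \emph{all} vertices to be unavoidable.

\begin{lemma}\label{lem:roots}
For every $p\ge1$ there is $b$ with the following property. Let $|T|\le p$ and $H\in\Lambda(G,T)$. Let $\eta$ be a minor model of the $g\times g$ grid in $G-T$, and let $x_j\in\eta(1,j)$ for $j\in[g]$. Then some $H$-linkage contains fewer than $b$ of the vertices $x_1,\ldots,x_g$.
\end{lemma}

\begin{proof}
Take $w$ from Proposition~\ref{prop:irr}, and set $d=p^2+1$ and $b=wd^w$. Delete from $G$ a maximal family of first-row branch sets subject to keeping an $H$-linkage. If fewer than $b$ of these sets remain, we are done. Suppose that those in the columns $j_1<\cdots<j_b$ remain. Every $H$-linkage now meets each of them.

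We arrange part of the model into \emph{cells} on levels $0,\ldots,w$. The cells of level $0$ are $S_{0,a}=\eta(1,j_a)$ for $a\in[b]$. Partition $[g]$ into consecutive intervals $I_1,\ldots,I_b$ with $j_a\in I_a$. For $\ell\in[w]$ and $a\in[b/d^\ell]$, let
\[
S_{\ell,a}=\bigcup\{\eta(\ell+1,j) : j\in I_{a'},\ (a-1)d^\ell<a'\le ad^\ell\}.
\]
These rows exist since $g\ge b>w$. The cells are disjoint and connected, and they contain no terminal. For $\ell\ge1$, consecutive cells of level $\ell$ are adjacent, and $S_{\ell,a}$ is adjacent to its $d$ \emph{children} $S_{\ell-1,a'}$ with $(a-1)d<a'\le ad$.

Apply the following operations as long as one of them keeps an $H$-linkage:
\begin{itemize}
\item contract an edge with both ends in the same cell;
\item delete a nonterminal that belongs to no cell.
\end{itemize}
Let $G'$ be the resulting graph. The cells and their adjacencies persist in $G'$. Level $w$ has $w$ cells. Descending from each of them through first children gives $w$ disjoint chains of cells, which cross the levels $w,\ldots,1$ in the same order. Hence $G'-T$ has the $w\times w$ grid as a minor.

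By Proposition~\ref{prop:irr}, some $H$-linkage $L$ in $G'$ misses a nonterminal $v$. Any such $v$ lies in a cell, since otherwise it could be deleted. It is also the only vertex of its cell, since otherwise an edge of the cell at $v$ could be contracted without harming $L$. Choose $L$ and $v$ so that the level $\ell$ of this cell is minimum.

If $\ell=0$, undoing the contractions turns $L$ into an $H$-linkage that misses a cell of level $0$, which is impossible. So $\ell\ge1$, and $v$ has a neighbor in each of its $d$ children. By the choice of $\ell$, these neighbors belong to every $H$-linkage in $G'$. As $d>2|E(H)|$, three of them lie on the same path of $L$. Rerouting this path from the first of the three to the last through $v$ gives an $H$-linkage that misses the middle one, a contradiction.
\end{proof}

Fix $G$, $T$, and $k$. An \emph{$H$-blocker} is an inclusion-minimal set $Z\subseteq V(G)\setminus T$ with $H\notin\Lambda(G-Z,T)$ that has size at most $k$. A \emph{blocker} is an $H$-blocker for some pattern $H$ on $T$. The next lemma is the core of the proof.

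\begin{lemma}\label{lem:tangle}
For all $p\geq1$ and $k$ there is $\theta$ with the following property. If $|T|\le p$, then every tangle of $G$ of order $\theta$ has a member $(A,B)$ such that $A$ contains $T$ and all blockers.
\end{lemma}

\begin{proof}
Every set whose rank we take below has size bounded in terms of $p$ and $k$ alone. We choose $\theta$ larger than twice this bound, and large enough for Proposition~\ref{prop:grid} to apply to all sets of such sizes. Let $\T$ be a tangle of order $\theta$.

For a set $Y$, call $(A_0,B_0)\in\T$ \emph{extremal for $Y$} if $Y\subseteq A_0$, its order is $r(Y)$, and $|A_0|-|B_0|$ is maximum subject to this. For any set $Z$, we then have:
\begin{equation}\label{eq:ext}
\text{some }(A,B)\in\T\text{ of order }r(Y\cup Z)\text{ satisfies }A_0\cup Z\subseteq A\text{ and }B\subseteq B_0 .
\end{equation}
To see this, take a member of $\T$ attaining $r(Y\cup Z)$. Its meet with $(A_0,B_0)$ has order at least $r(Y)$, so its join with $(A_0,B_0)$ is as required.

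For $j=k,k-1,\ldots,0$, we construct a set $Y\supseteq T$ of bounded size such that
\begin{equation}\label{eq:inv}
r(Y\cup Z)\le r(Y)+j\quad\text{for every blocker }Z .
\end{equation}
For $j=k$, take $Y=T$. The case $j=0$ proves the lemma. Indeed, the separation in~\eqref{eq:ext} then equals $(A_0,B_0)$ by extremality, so $A_0$ contains every blocker.

Suppose that~\eqref{eq:inv} holds for some $j\ge1$ and $|Y|\le y$. By submodularity, adding a blocker to a superset of $Y$ increases the rank by at most $j$. Call blockers $Z_1,\ldots,Z_M$ \emph{independent} if
\[
r(Y\cup Z_1\cup\cdots\cup Z_M)=r(Y)+jM.
\]
Subfamilies of independent families are then independent.

\begin{lclaim}\label{cl:indep}
There is $M$, depending only on $p$, $k$, and $y$, such that no $M$ blockers are independent.
\end{lclaim}

Given the claim, add to $Y$ the members of a maximal independent family. The new set has size at most $y+kM$ and satisfies~\eqref{eq:inv} with $j-1$ in place of $j$. It remains to prove the claim. Take $b$ from Lemma~\ref{lem:roots}, and set $m=b+p+k+(p+2)y$. Suppose that $Z_1,\ldots,Z_M$ are independent, where $M$ is large and $Z_i$ is an $H_i$-blocker.

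\smallskip\noindent\emph{Step 1: separating the blockers from each other.}
Let $(A_0,B_0)$ be extremal for $Y$. For $i\in[M]$, let $(A_i,B_i)$ be given by~\eqref{eq:ext} for $Z_i$; it has order $r(Y)+j$. Write $X_i=A_i\cap B_i$ for $0\le i\le M$. Since $j\ge1$, no $Z_i$ is contained in $A_0$.

For distinct $i,i'\in[M]$, the join of $(A_i,B_i)$ and $(A_{i'},B_{i'})$ has order at least $r(Y)+2j$. So their meet has order at most $r(Y)$, and extremality gives
\[
A_i\cap A_{i'}=A_0\qquad\text{and}\qquad B_i\cup B_{i'}=B_0 .
\]
Thus the sets $A_i\setminus A_0$ are pairwise disjoint, and each vertex of $X_0$ is missing from at most one $B_i$. After discarding at most $y$ indices, we have $X_0\subseteq X_i$ for all remaining $i$. Then $X_i\setminus X_0$ consists of $j$ vertices of $A_i\setminus A_0$.

\smallskip\noindent\emph{Step 2: making the blockers agree on $A_0$.}
The triple
\[
\Big(H_i,\quad Z_i\cap X_0,\quad \Lambda\big(G[A_0]-Z_i,\,(T\cup X_0)\setminus Z_i\big)\Big)
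\]
takes a number of values bounded in terms of $p$ and $y$. We choose $M$ so that some set $I$ of $m$ remaining indices must have the same triple. Let $H$ be their common pattern, fix $i_0\in I$, and put $Z=Z_{i_0}\cap A_0$. This is a proper subset of the $H$-blocker $Z_{i_0}$, so $G-Z$ has an $H$-linkage.

For $i\in I$, the graph $G-Z_i$ is the union of $G[A_0]-Z_i$ and $G[B_0]-Z_i$. Replacing the first part by $G[A_0]-Z_{i_0}$ gives $G-Z-(Z_i\setminus A_0)$. By Observation~\ref{obs:glue} with $Q=(T\cup X_0)\setminus Z_i$, this graph has no $H$-linkage either. Therefore
\begin{equation}\label{eq:meet}
\text{every $H$-linkage in $G-Z$ meets $A_i\setminus A_0$ for every $i\in I$.}
\end{equation}

\smallskip\noindent\emph{Step 3: rerouting.}
Let $X=\bigcup_{i\in I}X_i$ and $g=|X|=r(Y)+jm$. We check that $r(X)=g$. Let $(A_I,B_I)\in\T$ be the join of the $(A_i,B_i)$ with $i\in I$; note that $A_I\cap B_I\subseteq X$. Let $(A,B)\in\T$ attain $r(X)$. Since $A_I\cap B_I\subseteq A$, the join of $(A,B)$ and $(A_I,B_I)$ has order at most $|A\cap B|$. Its first side contains $Y$ and all $Z_i$ with $i\in I$. Independence now gives $r(X)\ge g$.

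By Proposition~\ref{prop:grid}, $G$ has a model of the $g\times g$ grid with one vertex of $X$ in each first-row branch set. At least $g-p-k$ rows and as many columns avoid $Z\cup T$. They form a model of a grid of side $g-p-k$ in $G-Z-T$. By absorbing the initial part of each column into its first branch set, we keep a vertex of $X$ in each first-row branch set. Lemma~\ref{lem:roots}, applied to $G-Z$, gives an $H$-linkage $L$ in $G-Z$ with fewer than $b+p+k$ vertices in $X$.

The paths of $L$ end in $A_0$. So by~\eqref{eq:meet}, for each $i\in I$ some edge $uu'$ of $L$ has $u\in A_i\setminus A_0$ and $u'\notin A_i\setminus A_0$. If $u\in B_i$, then $u\in X$. Otherwise $u'\in A_i$, hence $u'\in A_0$, and $u\notin A_0$ forces $u'\in X_0$. The sets $A_i\setminus A_0$ are disjoint, so the first case occurs for fewer than $b+p+k$ indices. The second occurs for at most $(p+2)y$ indices, since every vertex has degree at most $p+2$ in $L$. This contradicts $|I|=m$.
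\end{proof}

\subsection{Computing the thin set}\label{sub:compute}

Lemma~\ref{lem:tangle} yields a thin set by the balanced separator method used to approximate treewidth in~\cite{GM13}. The duality between tangles and thin sets behind this step is known; see~\cite{Torso}. We include the proof because we need the algorithm.

\begin{lemma}\label{lem:thin}
Let $U\subseteq V(G)$ be such that every tangle of order $\theta$ has a member $(A,B)$ with $U\subseteq A$. Given $U$, a $4\theta$-thin set $W\supseteq U$ can be found in time $2^{\Oh(\theta)}n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
Let $R$ be any set of $3\theta$ vertices. Then some separation $(A,B)$ of order less than $\theta$ satisfies
\begin{equation}\label{eq:split}
|R\setminus B|\le2\theta,\quad\text{and}\quad |R\setminus A|\le2\theta\ \text{ or }\ U\subseteq A .
\end{equation}
Indeed, suppose that none has both $|R\setminus A|\le2\theta$ and $|R\setminus B|\le 2\theta$. Then those with $|R\cap A|<\theta$ form a tangle, and its member with $U\subseteq A$ satisfies~\eqref{eq:split}. To find such a separation, guess $R\cap A$, $R\cap B$, and which alternative holds, and compute a minimum vertex cut.

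We maintain a set $W$, initially empty, and a tree decomposition of its torso with bags of size at most $4\theta$. We also ensure that $|N(C)|\le3\theta$ for every component $C$ of $G-W$ that meets $U$. While there is such a component, put $R=N(C)$. If $|R|<3\theta$, let $S$ consist of any one vertex of $C$. Otherwise let $S=A\cap B\cap C$, for $(A,B)$ as in~\eqref{eq:split}. Add $S$ to $W$, and attach the bag $R\cup S$ to a bag containing $R$.

In the first case the invariant is clear. In the second, a component $C'$ of $G[C]-S$ that meets $U$ lies either in $A\setminus B$ or in $B\setminus A$, the latter only if $U\not\subseteq A$. Accordingly, $N(C')$ is contained in $(R\setminus B)\cup(A\cap B)$ or in $(R\setminus A)\cup(A\cap B)$. So $|N(C')|<3\theta$. In particular $C'\neq C$, whence $S\ne\emptyset$. The process ends within $n$ steps with $U\subseteq W$.
\end{proof}

To find the union of the blockers, we first remove large clique minors. We follow Robertson and Seymour~\cite{GM13}, except that the deleted vertex must stay irrelevant after any $k$ further deletions.

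\begin{lemma}\label{lem:union}
The union of all blockers can be computed in time $f(|T|,k)\cdot n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
We treat each pattern $H$ with at least one edge separately, and split its terminals. Let $T$ now be the new set of $q$ terminals. Put $s=q+k+1$ and $t=qs(s+1)4^s+4s$. By~\cite{GM13}, we can find a model of $K_t$ if there is one.

\begin{lclaim}\label{cl:clique}
Given a model of $K_t$, we can find $u\notin T$ such that, for every $Z\subseteq V(G)\setminus T$ with $|Z|\le k$, if $G-Z$ has an $H$-linkage, then so does $G-Z-u$.
\end{lclaim}

Call a connected set $C$ \emph{confined} if it contains a terminal, $|N(C)|\le s$, and $N[C]$ misses some branch set. The branch sets are pairwise adjacent, so each branch set meeting $N[C]$ then meets $N(C)$. Thus $N[C]$ meets at most $s$ branch sets, and it misses one of the first $s+1$. For each terminal and each of these $s+1$ branch sets not containing it, contract the branch set and apply Proposition~\ref{prop:imp}. We obtain at most $q(s+1)4^s$ confined sets such that each confined set lies in one of them. Hence we can find a nonterminal $u$ that is not in $N[C]$ for any confined $C$.

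Let $L$ be an $H$-linkage in $G-Z$. We may assume that $u\notin Z$. Put $G'=G-Z-u$, and consider only the branch sets contained in $G'$. Choose a separation $(A,B)$ of $G'$ of minimum order such that $T\subseteq A$ and some branch set is disjoint from $A$. As $(T,V(G'))$ qualifies, $S=A\cap B$ has size at most $q$. We may assume that every component of $G'[A\setminus B]$ contains a terminal, since the others can be moved to $B\setminus A$. These components are confined in $G$. So $u$ has no neighbor in $A\setminus B$, and $(A,B\cup\{u\})$ is a separation of $G-Z$.

The maximal subpaths of $L$ inside $B\cup\{u\}$ are therefore disjoint paths with ends in $S$. Every branch set that meets $A$ also meets $S$, so at least $t-s\ge3|S|/2$ branch sets lie in $B\setminus A$. With these, $G'[B]$ and $S$ satisfy the hypothesis of Proposition~\ref{prop:clique}: a violating separation $(A',B')$ would give a separation $(A\cup A',B')$ of $G'$ contradicting the choice of $(A,B)$. Partition $S$ into the pairs of ends of the nontrivial subpaths and singletons. The proposition lets us replace these subpaths by paths in $G'[B]$. This proves the claim.

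\smallskip
The graphs $G$ and $G-u$ have the same $H$-blockers. We delete such vertices until no $K_t$ minor is left. A nonterminal $v$ belongs to an $H$-blocker if and only if, for some set $Z$ of fewer than $k$ nonterminals, $G-Z$ has an $H$-linkage and $G-Z-v$ has none. After $v$ and the terminals are given their own colors, this is a dp-sentence depending only on $H$ and $k$, because vertices to be avoided can be added to the pattern as isolated vertices. We decide it by Proposition~\ref{prop:mc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linkage}]
Suppose first that only vertices may be deleted. Lemmata~\ref{lem:tangle}--\ref{lem:union} give a thin set $W$ containing $T$ and all blockers. If $H\notin\Lambda(G-D,T)$, then $D$ contains an $H$-blocker, which lies in $D[W]$. So $H\notin\Lambda(G-D[W],T)$. The other inclusion is trivial.

For the general case, subdivide every edge once to obtain $G^*$, so that edge deletions become vertex deletions. Let $W^*$ be the set just constructed for $(G^*,T,k)$. Form $W$ from $W^*$ by replacing each subdivision vertex with the two ends of its edge. Every element of $D$ represented by a vertex of $W^*$ is in $D[W]$, which gives the required equality.

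Make the same replacement in every bag of a tree decomposition of the torso of $W^*$. This at most doubles the bag sizes, and we check that it gives a decomposition of the torso of $W$. Let $v\in W$. The subdivision vertices in $W^*$ adjacent to $v$ are either neighbors of $v$ in the old torso, if $v\in W^*$, or a clique of it, if $v\notin W^*$. So the bags containing $v$ form a subtree. Now let $v,v'\in W$ be joined by a path with no inner vertex in $W$. If this is an edge represented in $W^*$, then $v$ and $v'$ share a bag. Otherwise the interior of the subdivided path lies in a component $C$ of $G^*-W^*$, and a bag that contained $N(C)$ now contains both $v$ and $v'$.
\end{proof}

\subsection{From linkages to formulas}\label{sub:logic}

Let $\phi$ be as in~\eqref{eq:phi}. We treat three settings together:
\begin{itemize}
\item[(a)] vertex removal, with $\phi\in\Sigma_3^{\DP}$;
\item[(b)] edge removal, with $\tu z$ empty;
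\item[(c)] edge completion or editing, with $\tu z$ empty and all dp-atoms negated.
\end{itemize}
A \emph{modification} is a set $D$ of at most $k$ vertices or pairs of the permitted kind, and $G\circ D$ is the modified graph. As in~\cite{FGT}, we try all values $\tu u$ of $\tu x$. A \emph{$\tu u$-solution} is a modification that deletes no vertex of $\tu u$ and satisfies $G\circ D\models\forall\tu y\exists\tu z\,\chi(\tu u,\tu y,\tu z)$.

We use types in the manner of Feferman and Vaught. Let $W$ be a $w$-thin set containing $\tu u$. For each component $C$ of $G-W$, fix an ordering of $N(C)$. Let $\tu a$ be a possibly empty tuple of vertices of $C$. Its \emph{type} $\tp(C,\tu a)$ records the length of $\tu a$, the size of $N(C)$, the equalities, colors, and adjacencies in $G_C$ among the vertices of $N(C)$ and $\tu a$, and the set $\Lambda(G_C,N(C)\cup\tu a)$. Here vertices are named by their positions. The \emph{extended type} of $\tu a$ is
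\[
\{\tp(C,\tu a\tu b) : \tu b\text{ is a tuple of at most }|\tu z|\text{ vertices of }C\}.
\]
For tuples of length at most $|\tu y|$, the number of possible extended types is bounded in terms of $w$ and $\phi$. The extended types of all such tuples can be computed in time $f(w,\phi)\cdot n^{\Oh(|\phi|)}$. For a tuple $\tu c$, let $\tu c_C$ be its subtuple of entries in $C$.

\begin{observation}\label{obs:types}
Fix $G$, $W$, and a modification $D=D[W]$. The truth in $G\circ D$ of an atom on the entries of a tuple $\tu c$ depends only on the entries of $\tu c$ in $W$, the component containing each other entry, and the types $\tp(C,\tu c_C)$.
\end{observation}

Only dp-atoms need an argument. For them, apply Observation~\ref{obs:glue}, where $Q$ consists of $\tu c$ and the undeleted vertices of $W$. The subgraphs are $G[W]\circ D$ and the graphs $G_C$ without their deleted vertices.

\begin{lemma}\label{lem:solutions}
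In time $f(k,\phi)\cdot n^{\Oh(|\phi|)}$ one can find an $f(k,\phi)$-thin set $W$ containing $\tu u$ such that $D=D[W]$ for every inclusion-minimal $\tu u$-solution $D$.
\end{lemma}

\begin{proof}
We construct thin sets $W_0\subseteq\cdots\subseteq W_{k+1}=W$. Let $W_0$ consist of the vertices of $\tu u$. Given $W_i$, do the following for each component $C$ of $G-W_i$.
\begin{enumerate}
\item For each extended type of a tuple of at most $|\tu y|$ vertices of $C$, choose one \emph{representative} tuple in $C$. Let $T_C$ consist of $N(C)$ and the vertices of all representatives.
\item Let $W_C$ be the set given by Theorem~\ref{thm:linkage} for $(G_C,T_C,k)$.
\end{enumerate}
Put $W_{i+1}=W_i\cup\bigcup_CW_C$. By induction and Observation~\ref{obs:thin}, the sizes of the sets $T_C$ and the widths are bounded in terms of $k$ and $\phi$. This also gives the running time.

Let $D$ be a $\tu u$-solution. Since $|D|\le k$, there is $i\le k$ with $D[W_i]=D[W_{i+1}]$. Denote this set by $D'$. It suffices to show that $D'$ is a $\tu u$-solution. From now on, components and types refer to $W_i$.

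Suppose that some tuple $\tu v$ of $G\circ D'$ is \emph{bad}, meaning that $\chi(\tu u,\tu v,\tu w)$ fails in $G\circ D'$ for all $\tu w$. Replace each $\tu v_C$ by the representative of its extended type, and call the result $\tu v^*$. Then $\tu v^*$ is bad too. Indeed, given any $\tu w^*$, we can replace each $\tu w^*_C$ by a tuple $\tu w_C$ with $\tp(C,\tu v_C\tu w_C)=\tp(C,\tu v^*_C\tu w^*_C)$. By Observation~\ref{obs:types}, $\chi(\tu u,\tu v^*,\tu w^*)$ and $\chi(\tu u,\tu v,\tu w)$ then have the same value in $G\circ D'$.

The tuple $\tu v^*$ lies in $W_{i+1}$, where $D$ and $D'$ agree. So it is present in $G\circ D$, and $G\circ D\models\chi(\tu u,\tu v^*,\tu w)$ for some $\tu w$. This $\tu w$ is also present in $G\circ D'$. We show that each literal of $\chi(\tu u,\tu v^*,\tu w)$ that is true in $G\circ D$ is true in $G\circ D'$, which contradicts the badness of $\tu v^*$.

Equalities and colors are unaffected. So are adjacencies: this is clear in setting (a), and in (b) and (c) all vertices involved lie in $W_{i+1}$. Unnegated dp-atoms occur only in (a) and (b). There $G\circ D$ is a subgraph of $G\circ D'$, so they remain true.

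Finally, consider a negated dp-atom. It involves only $\tu u$ and $\tu v^*$. So its arguments lie in the set $Q$ of undeleted vertices of $W_i\cup\bigcup_CT_C$. Let $D''$ consist of $D'$ and the deletions in $D\setminus D'$. Each element of $D''\setminus D'$ is a vertex of some $C$ or an edge of some $G_C$. Let $D_C$ be the set of these elements belonging to $C$. Then $D_C[W_C]=\emptyset$, so Theorem~\ref{thm:linkage} gives
\[
\Lambda(G_C-D_C,T_C)=\Lambda(G_C,T_C).
\]
By Observation~\ref{obs:glue}, $G\circ D''$ and $G\circ D'$ satisfy the same dp-atoms on $Q$. An atom false in $G\circ D$ is false in its subgraph $G\circ D''$, and hence in $G\circ D'$.
\end{proof}

The components of $G-W$ may still be arbitrary graphs. However, they no longer have to be modified, so their types describe them sufficiently.

\begin{lemma}\label{lem:mso}
Let $W$ be $w$-thin and contain $\tu u$. In time $f(k,w,\phi)\cdot n^{\Oh(|\phi|)}$ one can construct a structure of treewidth at most $w+1$, and an MSOL formula of size bounded in terms of $k$, $w$, and $\phi$, that defines in this structure the $\tu u$-solutions $D$ with $D=D[W]$.
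\end{lemma}

\begin{proof}
The elements of the structure are the vertices of $W$ and the components of $G-W$. It has the adjacency relation and colors of $G[W]$, marks for the entries of $\tu u$, and the relations ``$v$ is the $j$th vertex of $N(C)$'' for $j\in[w+1]$. Each component is also labeled with the set of extended types of its tuples of length at most $|\tu y|$. Adding the bags $N(C)\cup\{C\}$ to a decomposition of the torso shows that the treewidth is at most $w+1$. We represent $D$ by a set variable of size at most $k$ in setting (a), and by at most $2k$ vertex variables otherwise.

The block $\forall\tu y$ is replaced by universal quantifiers that range over the undeleted vertices of $W$ and over components. They are followed by a finite conjunction, which selects for each named component an extended type of the appropriate length from its label. Every other component gets the extended type of the empty tuple. The block $\exists\tu z$ is treated in the same way, with existential quantifiers and a finite disjunction. The disjunction selects, for each component named by $\tu z$, a type of the appropriate length from its extended type. By the definition of extended types, the available selections are exactly those realized by actual tuples.

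At this point the type $\tp(C,\tu c_C)$ of every component is determined, where $\tu c$ is the simulated value of $\tu x\tu y\tu z$. Equalities, colors, and adjacencies can be read from the types, from $G[W]$, and from $D$. For a dp-atom we use Observation~\ref{obs:glue}. Guess for every component a pattern listed in its type. There are boundedly many options, so one set variable per option suffices. Let $H'$ be the union of these patterns and $G[W]\circ D$, without the deleted vertices. The atom holds if and only if it holds in $H'$ for some guess.

The vertices of $H'$ are vertices of $W$ and at most $|\tu y|+|\tu z|$ further vertices, and its adjacency relation is definable from the guessed sets. A subset of $V(H')$ is thus described by a set variable and boundedly many bits. The existence of a linkage for a fixed pattern is expressible in MSOL, with one set for the interior of each path. This completes the formula.
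\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:vertex}(i), \ref{thm:edge}(i), and~\ref{thm:minimal}]
An instance has a solution if and only if it has an inclusion-minimal $\tu u$-solution for one of the $n^{|\tu x|}$ tuples $\tu u$. For each $\tu u$, apply Lemmata~\ref{lem:solutions} and~\ref{lem:mso}, followed by Courcelle's theorem. This proves Theorems~\ref{thm:vertex}(i) and~\ref{thm:edge}(i).

If $\phi\in\Pi_2^{\DP}$, then $\tu u$ is empty, and Lemma~\ref{lem:solutions} gives the thin set of Theorem~\ref{thm:minimal}. Inclusion-minimality of a solution inside $W$ is expressible in MSOL, so these solutions can be counted by~\cite{ALS}. For nonnegative weights, some optimal solution is an inclusion-minimal $\tu u$-solution for some $\tu u$. It is found by the optimization version of~\cite{ALS}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The next two lemmata prove Theorems~\ref{thm:vertex}(ii) and~\ref{thm:edge}(ii). Both use a dp-atom that asks for just one path.

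\begin{lemma}\label{lem:hard1}
There is a sentence $\phi$ with prefix $\forall\exists\exists\exists$ and a single, negated, dp-atom for which \textsc{Vertex-Removal to $\phi$} is ${\sf W}[2]$-hard.
\end{lemma}

\begin{proof}
Let $\phi$ say that every red vertex $y$ has a neighbor $z_1$ with distinct green neighbors $z_2,z_3$ such that no path from $z_2$ to $z_3$ avoids $z_1$. The last condition is $\neg\DP_H(z_1,z_2,z_3)$, where $H$ has the single edge $\{2,3\}$.

We reduce from \textsc{Set Cover} parameterized by the solution size $k$, which is ${\sf W}[2]$-hard~\cite{Book}. For each set $S_j$, create a cycle $s_jp_jq_jp'_j$ in which $p_j$ and $p'_j$ are green. For each element, create $k+1$ red vertices adjacent to all $s_j$ such that $S_j$ contains the element. Keep the parameter $k$.

Given a cover of size at most $k$, deleting the corresponding vertices $q_j$ makes $\phi$ true. Conversely, let $Z$ be a solution. Each element has a red vertex outside $Z$. Its witnesses are $z_1=s_j$ and $\{z_2,z_3\}=\{p_j,p'_j\}$ for some set $S_j$ containing the element, and this forces $q_j\in Z$. So the sets $S_j$ with $q_j\in Z$ form a cover of size at most $k$.
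\end{proof}

\begin{lemma}\label{lem:hard2}
There is a universal sentence $\phi$ with a single, unnegated, dp-atom for which \textsc{Edge-Completion to $\phi$} and \textsc{Edge-Editing to $\phi$} are ${\sf W}[1]$-hard.
\end{lemma}

\begin{proof}
Let $\phi$ be the conjunction of three conditions: any two distinct vertices are joined by a path; every neighbor of a red vertex is blue; and if $a$ and $a'$ are neighbors of distinct red vertices, then $a$ and $a'$ are adjacent. In particular, such $a$ and $a'$ are distinct.

We reduce from \textsc{Clique}. Given $(F,k)$, color the vertices of $F$ blue, add an uncolored vertex adjacent to all of them, and add $k$ isolated red vertices. If $F$ has a clique of size $k$, then matching the red vertices to it makes $\phi$ true. Conversely, a solution must add an edge from each red vertex to a blue one, which uses all $k$ operations. The blue ends of these edges form a clique of size $k$ in $F$.
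\end{proof}

\section{Conclusion}\label{sec:concl}

The tractability dichotomies of~\cite{FGT} extend from first-order logic to disjoint-paths logic on all graphs. For a first-order $\Pi_2$ sentence, the minimal solutions of size at most $k$ together contain boundedly many vertices. With disjoint paths their union can be arbitrarily large, but it lies in a torso of bounded treewidth, and this is enough.

Our results cover a fragment of MSOL that expresses connectivity, minors, and topological minors. They do not classify the prefix classes of full MSOL, so that form of the question in~\cite{FGT} is not settled here. Nor do they address polynomial kernels. The function in Theorem~\ref{thm:linkage} is very large, and we do not know whether the width can be made single-exponential in $k$ for a fixed number of terminals. It would also be useful to compute the thin set in linear time, as is possible for two terminals~\cite{MOR}.

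\end{document}
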